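\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\orb}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Stek}{\operatorname{Stek}}
\newcommand{\cb}{\overline L}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\U}{\mathcal U}
\newcommand{\Lc}{\mathcal L}

\begin{document}

\title{Converse theorems for the Steklov problem on orbisurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias-Marco, Dryden, Gordon, Hassannezhad, Ray and Stanhope showed that the boundary of a compact orbisurface determines its Steklov eigenvalues up to a rapidly decaying error, and that the eigenvalues determine the boundary lengths up to an explicit equivalence relation. We prove converses to both statements.

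First, we characterize the Steklov spectra of connected orbisurfaces with connected singular boundary. They are exactly the sequences $0=\mu_0<\mu_1\le\mu_2\le\cdots$ with $\mu_k=\pi k/\ell+O(k^{-\infty})$, where $\ell$ is the boundary length. Second, for every equivalence class of boundary data other than a single circle, we construct one spectrum that occurs with all the data in the class and on every connected orbisurface with the appropriate boundary. We also show that both converses fail when the boundary is a single circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\orb,g)$ be a compact Riemannian orbisurface with boundary; all metrics in this article are smooth. The \emph{Dirichlet-to-Neumann operator} $\D$ takes a function on $\partial\orb$ to the outward normal derivative of its harmonic extension. Its eigenvalues, which we index from zero, form the \emph{Steklov spectrum}
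\[
\Stek(\orb,g):\quad 0=\sigma_0\le\sigma_1\le\sigma_2\le\cdots .
\]
See \cite{CGGS} for a survey, and \cite{ADGHRS} for the foundations in the orbifold setting.

A component of $\partial\orb$ is a circle (\emph{type} I) or a circle modulo a reflection (\emph{type} II, or \emph{singular}). The \emph{boundary data} $(L;\cb)$ are the multisets of lengths of the $r$ components of type I and the $s$ components of type II. Two sets of data are \emph{equivalent} if they have the same $r$, the same $s$, and the same multiset $L\sqcup L\sqcup2\cb$. Let $\sigma(L;\cb)$ be the nondecreasing arrangement of the numbers
\[
2\pi|k|/\ell\quad(\ell\in L,\ k\in\Z)\qquad\text{and}\qquad \pi k/\ell\quad(\ell\in\cb,\ k=0,1,2,\dots).
\]
Write $(a_j)\sim(b_j)$ if $a_j-b_j=O(j^{-\infty})$. T.~Arias-Marco, E.~Dryden, C.~Gordon, A.~Hassannezhad, A.~Ray and E.~Stanhope proved the following extension of a theorem of A.~Girouard, L.~Parnovski, I.~Polterovich and D.~Sher \cite{GPPS}.

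\begin{thm}[{\cite[Thms.~1.1, 1.2 and \S5]{ADGHRS}}]\label{known}
If $(\orb,g)$ has boundary data $(L;\cb)$, then $\Stek(\orb,g)\sim\sigma(L;\cb)$. Moreover, $\sigma(L_1;\cb_1)\sim\sigma(L_2;\cb_2)$ if and only if the two sets of data are equivalent. Hence the Steklov spectrum determines the equivalence class of the boundary data.
\end{thm}

This theorem uses only the asymptotics of the spectrum. We ask two questions about the exact eigenvalues of connected orbisurfaces.
\begin{enumerate}
\item[(i)] Is every sequence with the correct asymptotics a Steklov spectrum?
\item[(ii)] Can the exact eigenvalues always tell equivalent boundary data apart?
\end{enumerate}
We answer (i) whenever the boundary is connected, and (ii) for all boundary data.

\subsection{Prescribing the Steklov spectrum}

Our first result describes all the spectra that occur when the boundary is connected and singular.

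\begin{thm}\label{main1}
Let $\ell>0$. A sequence $(\mu_k)_{k\ge0}$ is the Steklov spectrum of a compact connected Riemannian orbisurface whose boundary is one type II component of length $\ell$ if and only if
\begin{equation}\label{cond}
0=\mu_0<\mu_1\le\mu_2\le\cdots\qquad\text{and}\qquad\mu_k=\frac{\pi k}{\ell}+O(k^{-\infty}).
\end{equation}
The orbisurface can be taken to be flat, with reflectors as its only singularities.
\end{thm}

Thus for this class Theorem~\ref{known} is the only restriction on the spectrum, and every rapidly decaying remainder compatible with the ordering occurs. The topology has to depend on the sequence, because of the eigenvalue bounds in \cite[\S7]{ADGHRS}. Since reflectors act as Neumann boundaries, every sequence \eqref{cond} is also the spectrum of a mixed Steklov--Neumann problem.

To our knowledge, earlier prescription theorems for smooth metrics control only finitely many eigenvalues. Such theorems are due to Y.~Colin de Verdi\`ere \cite{CdV} for the Laplacian and to P.~Jammes \cite{Ja} for the Steklov problem in dimension at least three. We borrow from \cite{CdV} the plan of approximating a network by a surface and removing the error by a topological argument. The idea that nonlocal Dirichlet forms are limits of local ones appears in \cite{CS}, and our treatment of multiple eigenvalues is inspired by the matrices of Soules \cite{So}.

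\subsection{Connected isospectral orbisurfaces}

Equivalent boundary data are realized in \cite[Ex.~1.3]{ADGHRS} by isospectral disjoint unions of disks and half disks. That construction leaves open whether the spectrum of a connected orbisurface determines its boundary lengths.

\begin{thm}\label{main2}
Let $\mathcal C$ be an equivalence class of boundary data with $(r,s)\ne(1,0)$. There is a sequence $\mu$ with the following property. Let $\orb$ be any compact connected orbisurface, and assign lengths to its boundary components so that the resulting data belong to $\mathcal C$. Then $\orb$ carries a flat metric with these boundary lengths and with Steklov spectrum $\mu$.
\end{thm}

Together with Theorem~\ref{known}, this gives a necessary and sufficient condition.

\begin{cor}
Consider two compact connected orbisurfaces, neither bounded by a single circle, with lengths assigned to their boundary components. They carry Steklov isospectral metrics with these lengths if and only if their boundary data are equivalent.
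\end{cor}

For example, the data $(\{2\ell_1\};\{\ell_2,\ell_2\})$ and $(\{2\ell_2\};\{\ell_1,\ell_1\})$ occur on connected isospectral orbisurfaces for all $\ell_1,\ell_2$, commensurable or not. The interiors can be chosen freely and independently. The Steklov isospectral surfaces of \cite{GHW}, and the recent plane domains of T.~Hu, J.~Shi and Q.~Tang \cite{HST}, come from Sunada's method. Our construction is perturbative and uses no covering.

\subsection{The case of a single circle}

Neither theorem extends to a boundary consisting of one circle. Let $\sigma^0=(0,1,1,2,2,\dots)$ be the spectrum of the unit disk.

\begin{thm}\label{main3}\
\begin{enumerate}
\item[(a)] There is a sequence $0=\mu_0<\mu_1\le\mu_2\le\cdots$ with $\mu\sim\sigma^0$ that is not the Steklov spectrum of any compact orbisurface.
\item[(b)] No metric on the disk is Steklov isospectral to a metric on the annulus one of whose edges is a reflector.
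\end{enumerate}
\end{thm}

Part (b) follows quickly from the determinant formula of \cite{EW,GG}. Part (a) adapts the positivity of zeta invariants found by A.~Jollivet and V.~Sharafutdinov \cite{JS1,JS2} for disks and extended to annuli by Y.~Jin and Z.~Wang \cite{JW}. We do not determine the full set of spectra for boundary data other than those of Theorem~\ref{main1}.

Section~\ref{sec:back} collects the tools common to the proofs. Theorems~\ref{main1}, \ref{main2} and \ref{main3} are proved in \S\ref{sec:pres}, \S\ref{sec:iso} and \S\ref{sec:circle}, which are independent of one another.

\section{Orbisurface background}\label{sec:back}

\subsection{The energy form}

Let $S^1=\R/2\pi\Z$, and let $|D|$ be the operator $e^{ikx}\mapsto|k|e^{ikx}$. We parametrize a boundary component $B$ by $S^1$ or by $S^1/\pm=[0,\pi]$, according to its type, and put $|B|=2\pi$ or $|B|=\pi$. Functions on $[0,\pi]$ are regarded as even functions on $S^1$.

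The quadratic form of $\D$ is $E(f)=\min\{\int_\orb|\nabla u|^2: u|_{\partial\orb}=f\}$. It depends only on the conformal structure, so the spectrum depends only on the conformal structure and on arclength along $\partial\orb$. Every smooth positive density on $\partial\orb$ is the arclength of a metric in a given conformal class. This metric can be made flat by solving a Poisson equation with Dirichlet conditions for the conformal factor. It therefore suffices to construct conformal structures and boundary densities. By the min-max principle, each $\sigma_j$ is continuous under bi-Lipschitz deformations of the former and uniform deformations of the latter.

\begin{lem}\label{collar}
Suppose that the boundary components $B_i$ have disjoint collars conformal to the products $B_i\times[0,T_i]$, where $B_i$ has coordinate $\theta$ and length $|B_i|$. Let $F_{i,m}$ be the Fourier coefficients of $f|_{B_i}$ in $\theta$. Then
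\[
E(f)=\sum_i|B_i|\sum_{m\in\Z}|m|\,|F_{i,m}|^2+K(f,f),
\]
where $K$ is a Hermitian form satisfying
\[
|K(f,f')|\le\|f\|_*\|f'\|_*,\qquad\|f\|_*^2=2\pi\sum_{i,m}T_i^{-1}e^{-|m|T_i}|F_{i,m}|^2 .
\]
\end{lem}

\begin{proof}
Bound $E$ below by discarding the energy outside the collars, and above by using extensions supported in them. The resulting forms have multipliers $|m|\tanh(|m|T_i)$ and $|m|\coth(|m|T_i)$, read as $0$ and $1/T_i$ when $m=0$. Both differ from $|m|$ by at most $T_i^{-1}e^{-|m|T_i}$.
\end{proof}

\subsection{Changing the boundary parameter}

On a boundary component, let $x$ be a parameter proportional to arclength. Write $\theta=\phi(x)=x+\psi(x)$, where $\psi$ is periodic, and is odd in the type II case. Put $z=e^{ix}$, $P(z)=i\psi(x)$ and $\Phi(z)=ze^{P(z)}$. Let $U_{mk}$ be the $m$th Fourier coefficient of $e^{ikx}$ in the variable $\theta$. Writing $[z^n]$ for a Laurent coefficient and integrating by parts, we get
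\begin{equation}\label{U}
U_{0k}=[z^{-k}]\phi',\qquad U_{mk}=\frac km\,[z^{-k}]\Phi^{-m}\quad(m\ne0).
\end{equation}
As in the classical definition of the Grunsky coefficients, set
\[
\gamma(z,\zeta)=\log\frac{\Phi(z)-\Phi(\zeta)}{z-\zeta}=\sum_{k,l\in\Z}\gamma_{kl}z^k\zeta^l\qquad(z=e^{ix},\ \zeta=e^{iy}).
\]
The imaginary part of $\gamma$ is $\frac12(\psi(x)+\psi(y))$, which contributes only when $kl=0$. Hence $\gamma_{-k,-l}=\overline{\gamma_{kl}}$ for $kl\neq0$. The coefficients are real when $\psi$ is odd. From \eqref{U} and the identity $\sum_{m\ne0}e^{imt}/|m|=-2\log|1-e^{it}|$ we obtain
\begin{equation}\label{grunsky}
\sum_m|m|\,U_{mk}\overline{U_{ml}}=|k|\delta_{kl}-2kl\,\gamma_{-k,l}.
\end{equation}

To estimate these coefficients, let $\Omega$ be a nondecreasing function on the nonnegative integers with $\Omega(0)=1$ and $\Omega(m+n)\le\Omega(m)\Omega(n)$. Put
\[
w(n)=(1+n)^{-3}\Omega(n)^{-1}.
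\]
For Laurent series in one or two variables, define $\|u\|_\Omega=\sup|u_k|/w(|k|)$ or $\|u\|_\Omega=\sup|u_{kl}|/w(|k|+|l|)$. Splitting a convolution according to which factor has the larger index gives $\|uv\|_\Omega\le C_0\|u\|_\Omega\|v\|_\Omega$, with $C_0$ absolute.

The operator $\Lc u=(zu(z)-\zeta u(\zeta))/(z-\zeta)$ has norm at most one. Indeed, it maps $z^n$, for $n\ge0$, to the sum of $z^k\zeta^l$ over $k,l\ge0$ with $k+l=n$. It maps $z^{-n}$, for $n\ge1$, to minus the sum of $z^{-k}\zeta^{-l}$ over $k,l\ge1$ with $k+l=n$. So when $\|P\|_\Omega$ is below an absolute constant, $\gamma=\log\Lc(e^P)$ is a convergent power series in $P$, and
\begin{equation}\label{expand}
\gamma=\Lc P-\frac{z\zeta}2\Big(\frac{P(z)-P(\zeta)}{z-\zeta}\Big)^2+O(\|P\|_\Omega^3).
\end{equation}
The middle term equals $\frac12(\Lc(P^2)-(\Lc P)^2)$, so it is $O(\|P\|^2_\Omega)$. These bounds hold in $\|\cdot\|_\Omega$, with absolute constants.

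\subsection{Solving infinitely many equations}

\begin{lem}\label{miranda}
Let $F_j$ be continuous real functions on a countable product $\prod_j[a_j,b_j]$. Suppose that $F_j\le0$ where the $j$th coordinate equals $a_j$, and $F_j\ge0$ where it equals $b_j$. Then the $F_j$ have a common zero.
\end{lem}

\begin{proof}
Any finitely many of them have a common zero by the Poincar\'e--Miranda theorem, and the product is compact.
\end{proof}

\section{Prescribing the Steklov spectrum}\label{sec:pres}

In this section we prove Theorem~\ref{main1}. Condition \eqref{cond} is necessary by Theorem~\ref{known} and connectedness. For the converse, rescale so that $\ell=\pi$ and fix $\mu$ satisfying \eqref{cond}.

We work in the real space $L^2(0,\pi)$, with orthonormal basis $e_0=\pi^{-1/2}$, $e_k=(2/\pi)^{1/2}\cos kx$. Let $D_\mu e_k=\mu_ke_k$, so that $D_\mu-|D|$ is smoothing. Off the diagonal, the kernel of $|D|$ is $-J_0$, where
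\[
J_0(x,y)=\frac1{4\pi}\Big(\sin^{-2}\frac{x-y}2+\sin^{-2}\frac{x+y}2\Big).
\]
This function is comparable to $|x-y|^{-2}$ on $[0,\pi]^2$, and $\la|D|f,f\ra=\frac12\iint J_0(x,y)(f(x)-f(y))^2$.

\begin{defn}
Let $A=QD_\mu Q^*$, where $Q$ is orthogonal and fixes all but finitely many $e_k$. Then $A-|D|$ has a smooth kernel; let $J_A$ be $J_0$ minus this kernel. We call $A$ \emph{admissible} if $J_A>0$ off the diagonal.
\end{defn}

If $A$ is admissible, then $\inf J_A>0$. Its null space is spanned by a cosine polynomial $h$ of norm one, the \emph{ground state}, which we may take to be strictly positive. To see this, note that $0\le\la A|h|,|h|\ra=-4\iint J_A\,h_+(x)h_-(y)$, so we may assume $h\ge0$. At a zero $x$ of $h$ we would then have $Ah(x)=-\int J_A(x,y)h(y)\,dy<0$.

The proof has four steps.
\begin{itemize}
\item[Step 1.] We construct an operator with spectrum $\mu$ whose kernel is negative off the diagonal.
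\item[Step 2.] We turn it into an admissible operator that annihilates constants.
\item[Step 3.] We approximate this operator by Dirichlet-to-Neumann operators of orbisurfaces made of thin bands.
\item[Step 4.] We adjust the bands and the boundary density to make every eigenvalue exact.
\end{itemize}

\subsection{A Sturm--Liouville model}

We use the following case of the Gelfand--Levitan theorem \cite[\S1.5]{FY}. \emph{Let $0<\nu_0<\nu_1<\cdots$ satisfy $\nu_k=k+O(k^{-2})$. Then there is an operator $H=-\partial_x^2+V$ on $(0,\pi)$, with real $V\in L^2$ and Robin boundary conditions, whose eigenvalues are $\nu_k^2$ and whose orthonormal eigenfunctions satisfy $u_k(0)=(2/\pi)^{1/2}$ for all $k\ge0$.}

\begin{lem}\label{SL}
One can choose $\nu_k=k+O(k^{-\infty})$ so that the kernel of $A_0=\sum_k\mu_k\,u_k\otimes u_k$ is at most $-\kappa J_0$ off the diagonal, for some $\kappa\in(0,1)$.
\end{lem}

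\begin{proof}
Fix $N\ge1$ with $\mu_N<\mu_{N+1}<\cdots$, and put $c=\mu_N$. For small $\eta>0$, let $\lambda_0=0$, and let $\lambda_k=\eta^{2(N-k)+2}$ and $t_k=1/(\eta\lambda_k)$ for $1\le k\le N$. Define
\[
F(\lambda)=\sqrt{\lambda+c^2}-c+\mu_1\mathbf 1_{\{\lambda>0\}}+\sum_{j=2}^N(\mu_j-\mu_{j-1})(1-e^{-t_j\lambda}).
\]
For $1\le k\le N$ we have $t_j\lambda_k\ge1/\eta$ if $j\le k$, and $t_j\lambda_k\le\eta$ if $j>k$. Hence $F(\lambda_k)=\mu_k+O(\eta)$. For $k>N$, define $\lambda_k$ by $F(\lambda_k)=\mu_k$. Since $0\le\sqrt{\lambda+c^2}-F(\lambda)\le ce^{-\lambda}$ for $\lambda>0$, we get $\lambda_k\ge\mu_k^2-c^2>0$ for $k>N$. For small $\eta$, the numbers $\nu_k=\sqrt{\lambda_k+c^2}$ therefore increase strictly and equal $k+O(k^{-\infty})$. Let $H$ be the corresponding operator.

We claim that $|u_k|\le Cu_0$ for $1\le k\le N$, with $C$ independent of $\eta$. Put $a=u_0^2$. The functions $f_k=u_k/u_0$ are the Neumann eigenfunctions of $f\mapsto-a^{-1}(af')'$. They are orthonormal in $L^2(a\,dx)$, their eigenvalues are $\lambda_k$, and $f_k(0)=1$. Let $y(x,s)$ solve $(ay')'=say$ with $y(\pi)=1$ and $y'(\pi)=0$. Its Taylor coefficients in $s$ are nonnegative and nonincreasing in $x$, so $|y(x,-s)|\le y(0,s)$ for $s>0$. The Wronskian and the Green function are
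\[
\Delta(s)=-a(0)y'(0,s)=s\prod_{j\ge1}\Big(1+\frac s{\lambda_j}\Big),\qquad
\frac{y(x,s)}{\Delta(s)}=\sum_{j\ge0}\frac{f_j(x)}{s+\lambda_j}.
\]
Taking the residue at $s=-\lambda_k$ gives
\[
|f_k(x)|=\frac{|y(x,-\lambda_k)|}{|\Delta'(-\lambda_k)|}\le\frac{y(0,\lambda_k)}{|\Delta'(-\lambda_k)|}
=2\prod_{j\ge1,\,j\ne k}\frac{\lambda_j+\lambda_k}{|\lambda_j-\lambda_k|}\ \sum_{j\ge0}\frac{\lambda_k}{\lambda_j+\lambda_k}.
\]
The right side stays bounded as $\eta\to0$, which proves the claim.

Now $A_0=F(H-c^2)+\sum_{k=1}^N(\mu_k-F(\lambda_k))\,u_k\otimes u_k$. Off the diagonal, the term $\mu_1\mathbf 1_{\{\lambda>0\}}$ contributes $-\mu_1u_0(x)u_0(y)$. By the claim, this outweighs the last sum once $\eta$ is small; fix such an $\eta$. The exponential terms have nonpositive kernels off the diagonal, since the heat kernel of $H$ is positive. Finally,
\[
\sqrt H=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-tH})\,t^{-3/2}\,dt .
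\]
As $a$ is bounded above and below, the Gaussian lower bound \cite{Ar} for $a^{-1}(af')'$, applied after reflection, gives $e^{-tH}(x,y)\ge c't^{-1/2}$ for $|x-y|^2\le t\le2\pi^2$. So the kernel of $\sqrt H$ is at most $-c''|x-y|^{-2}$, with $c''>0$.
\end{proof}

\subsection{Admissible operators}

\begin{lem}\label{exists}
An admissible operator exists.
\end{lem}

\begin{proof}
Let $R=A_0-D_\mu$ and $O_{jl}=\la u_j,e_l\ra$. The $u_j$ are uniformly bounded, so Green's formula gives $|(\nu_j^2-l^2)O_{jl}|\le C$. Hence $|O_{jl}|\le C/|j^2-l^2|$ for $j\ne l$, and
\[
|R_{kl}|=\Big|\sum_jO_{jk}(\mu_j-\mu_l)O_{jl}\Big|\le\frac C{1+l}.
\]
By symmetry, $|R_{kl}|\le C_1/(1+k+l)$.

Consider any symmetric matrix $S$ satisfying this last bound. It is a bounded operator by Hilbert's inequality. A unit eigenvector $v$ of $D_\mu+S$ with eigenvalue $\sigma$ satisfies $(\sigma-\mu_l)v_l=(Sv)_l$. The Cauchy--Schwarz inequality gives the first of the following bounds, and the second follows from it:
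\begin{equation}\label{l1}
\sum_l|v_l|\le C,\qquad|\sigma-\mu_l|\,|v_l|\le\frac C{1+l}.
\end{equation}
Here $C$ depends only on $C_1$ and $\mu$. In particular the eigenfunctions are uniformly bounded. For large $k$, \eqref{l1} excludes $\sigma=k\pm\frac12$. Applying this to $\tau S$ for $0\le\tau\le1$, we see that the $k$th eigenvalue $\sigma_k(S)$ lies within $\frac12$ of $k$. Its eigenvector then has $\sum_{l\ne k}|v_l|=O(k^{-1}\log k)$, and the $k$th equation yields
\begin{equation}\label{second}
\sigma_k(S)=\mu_k+S_{kk}+O(k^{-2}\log k).
\end{equation}
Taking $S=R$ shows that $R_{kk}=O(k^{-2}\log k)$.

Let $\mathcal M_\delta$ be convolution with a standard even nonnegative mollifier supported in $[-\delta,\delta]$. It is diagonal in the basis $(e_k)$. The operator $A_0-|D|$ is bounded, and its kernel is at most $(1-\kappa)J_0$ off the diagonal. For a large fixed $C_2$, the kernel of $\mathcal M_\delta(A_0-|D|)\mathcal M_\delta$ is therefore at most $(1-\kappa/2)J_0$ where $|x-y|\ge C_2\delta$. Elsewhere it is $O(\delta^{-1})$, while $J_0\ge c\delta^{-2}$.

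Let $S^\delta$ be a finite section of the matrix $\mathcal M_\delta R\mathcal M_\delta$, so large that the two kernels differ by at most $\delta$. Since $D_\mu-|D|$ has a smooth kernel, the kernel of $D_\mu+S^\delta-|D|$ is at most $(1-\kappa/3)J_0$ for small $\delta$.

As $\delta\to0$, $S^\delta\to R$ strongly. Since $D_\mu$ has compact resolvent, $\sigma_k(S^\delta)\to\mu_k$ for each $k$. We also have $|S^\delta_{kl}|\le|R_{kl}|$, so \eqref{second} and dominated convergence give $\sum_k|\sigma_k(S^\delta)-\mu_k|\to0$. Keep the eigenfunctions of $D_\mu+S^\delta$, which equal $e_k$ for large $k$, and replace its eigenvalues by the $\mu_k$. By \eqref{l1} the kernel changes by $o(1)$ uniformly. The result is admissible for small $\delta$.
\end{proof}

A change of variable would now make the ground state constant, but it would alter the principal symbol. We carry it out at low frequencies only, in several small steps.

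\begin{prop}\label{markov}
There is an admissible operator $A$ with $A1=0$.
\end{prop}

\begin{proof}
Let $h$ be the ground state of an admissible operator. For $0\le\tau\le1$, let $h_\tau$ be the normalization of $(1-\tau)h+\tau$, and put
\[
v_\tau(x)=h_\tau(x)^{-2}\int_0^x\partial_\tau(h_\tau^2),\qquad\mathcal B_\tau=v_\tau\partial_x+\tfrac12v_\tau'.
\]
The function $v_\tau$ is smooth, odd and periodic, and $\partial_\tau h_\tau=\mathcal B_\tau h_\tau$. So the propagator $\U$ of $\mathcal B$ from time $\tau_0$ to time $\tau$ takes $h_{\tau_0}$ to $h_\tau$. It has the form $f\mapsto\sqrt{\varphi'}\,f\circ\varphi$, where $\varphi$ is an odd diffeomorphism of $S^1$.

Fix a real even $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Let $\U_M$ be the corresponding propagator of $\mathcal B^M_\tau=\chi(|D|/M)\,\mathcal B_\tau\,\chi(|D|/M)$. It is orthogonal, preserves even functions, and fixes $e_k$ for large $k$.

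Let $\Psi^1$ denote the operators on $S^1$ with symbols in $S^1_{1,0}$. The $\mathcal B_\tau^M$ are skew-adjoint and form a bounded subset of $\Psi^1$. By the energy estimate and Duhamel's formula, the operators $\U_M^{\pm1}$ are uniformly bounded on every Sobolev space and converge strongly there to $\U^{\pm1}$.

Egorov's theorem also holds uniformly: for $G\in\Psi^1$, the operators $\U_MG\,\U_M^*$ form a bounded subset of $\Psi^1$. Indeed, the standard proof \cite[Ch.~VIII, \S1]{Ta} solves $\dot G=[\mathcal B_\tau^M,G]$ to any order by transport along the Hamilton flow of $\chi(\xi/M)^2v_\tau(x)\xi$, and controls the remainder by the Sobolev bounds. It needs only that this flow preserve the symbol classes with uniform bounds. That is the case because, in the coordinates $(x,\operatorname{arsinh}\xi)$, the Hamilton field and all its derivatives are bounded uniformly in $M$.

It follows that $\partial_\tau(\U_M|D|\,\U_M^*)$ is bounded in $\Psi^1$, so its kernel is $O(\operatorname{dist}(x,y)^{-2})$. Restricting to even functions, we get
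\[
\big|(\U_M|D|\,\U_M^*-|D|)(x,y)\big|\le C_3|\tau-\tau_0|\,J_0(x,y),
\]
with $C_3$ independent of $M$, $\tau$ and $\tau_0$.

Suppose that $A$ is admissible with ground state $h_{\tau_0}$, and that $C_3|\tau-\tau_0|\le\frac12$. Extend $A$ by $|D|$ on odd functions, and put $A_M=\U_MA\,\U_M^*$. The kernels of $\U_M(A-|D|)\U_M^*$ are uniformly bounded. Hence $J_{A_M}\ge1$ on a neighborhood of the diagonal that does not depend on $M$. Away from the diagonal the functions $J_{A_M}$ are bounded in $C^1$ and converge as distributions. So outside that neighborhood they converge uniformly, and the limit is $\sqrt{\varphi'(x)\varphi'(y)}\,J_A(\varphi(x),\varphi(y))$. Therefore $\inf J_{A_M}$ is bounded below by a positive constant for large $M$.

The cosine polynomial $\U_Mh_{\tau_0}$ spans the null space of $A_M$ and tends to $h_\tau$ in $C^\infty$. Conjugate $A_M$ by the rotation, in the plane of these two functions, that takes the first to the second. The kernel changes by $o(1)$ uniformly. For large $M$ we obtain an admissible operator with ground state $h_\tau$. Finitely many such steps lead from $\tau=0$ to $\tau=1$.
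\end{proof}

\subsection{Approximation by orbisurfaces}

Fix $A$ as in Proposition~\ref{markov}. For large $M$, it preserves $\mathcal V=\operatorname{span}(e_1,\dots,e_M)$ and has eigenvalues $\mu_1,\dots,\mu_M$ there. Let $X^0$ be the restriction of $A-|D|$ to $\mathcal V$. Let $\mathcal X$ be the cube of symmetric $M\times M$ matrices whose entries lie within $M^{-3}$ of those of $X^0$. We extend these matrices by zero on $\mathcal V^\perp$. Their norms are bounded independently of $M$, and their kernels converge uniformly to that of $A-|D|$ as $M\to\infty$. Put $\delta=M^{-5}$.

\begin{lem}\label{bands}
Let $M$ be large. For $n\ge2$ there is a compact connected orbisurface $\orb_n$, bounded by one type II component and having reflectors as its only singularities, with conformal structures depending continuously on $X\in\mathcal X$. Each has a collar $[0,\pi]\times[0,\delta]$. For every cosine polynomial $f$ in the collar coordinate, the energy forms satisfy
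\[
E_{n,X}(f)\to\la(|D|+X)f,f\ra\qquad(n\to\infty),
\]
uniformly in $X$.
\end{lem}

\begin{proof}
On $\mathcal V$, solve the Riccati equation $\dot X_t=|D|X_t+X_t|D|+X_t^2$ with initial value $X$. The solution exists on $[0,\delta]$, and $\|X_\delta-X\|\le CM\delta$. So the kernels of $X_\delta$ and $X$ differ by at most $CM^2\delta$. For large $M$, the function $J=J_0-X_\delta(\cdot,\cdot)$ thus satisfies $0<J\le CJ_0$. Since $X_\delta1=0$,
\[
\mathcal J(p):=\tfrac12\iint J(x,y)(p(x)-p(y))^2=\la(|D|+X_\delta)p,p\ra .
\]
The solution of $\partial_tu=-(|D|+X_t)u$ with $u(\cdot,0)=f$ is smooth and harmonic on the rectangle $\mathcal R=[0,\pi]\times[0,\delta]$. By Green's formula it attains the minimum in
\begin{equation}\label{model}
\min_{u(\cdot,0)=f}\Big\{\int_{\mathcal R}|\nabla u|^2+\mathcal J(u(\cdot,\delta))\Big\}=\la(|D|+X)f,f\ra .
\end{equation}

Divide the side $t=\delta$ into $n$ equal intervals $I_i$ with midpoints $x_i$. Divide each $I_i$ into $n$ equal intervals $I_{ij}$. For $i<j$, glue the two ends of a flat band to $I_{ij}$ and $I_{ji}$. The band has width $\pi/n^2$, and its ratio of width to length is $c_{ij}=(\pi/n)^2J(x_i,x_j)\le C$.

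This gives a flat surface with corners. At each corner other than the ends of the side $t=0$, use $z^{\pi/\alpha}$ as a conformal chart, where $\alpha$ is the angle. Declare the whole topological boundary, except the side $t=0$, to consist of reflectors. The result is $\orb_n$. Varying $X$ only stretches the bands.

To prove uniform convergence, we let $X$ vary with $n$ and converge in $\mathcal X$. For a function $p$ on the side $t=\delta$, let $p_{ij}$ be its mean over $I_{ij}$.

For the upper bound, let $u$ be the minimizer in \eqref{model} for the limiting $X$, and let $p=u(\cdot,\delta)$. On each band, interpolate linearly between $p_{ij}$ and $p_{ji}$. Add the two oscillating parts $p-p_{ij}$ and $p-p_{ji}$, cut off over a length comparable to the width. The energy in the band is $c_{ij}(p_{ij}-p_{ji})^2+O(n^{-4})$. The sum over $i<j$ tends to $\mathcal J(p)$ by bounded convergence.

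For the lower bound, take the harmonic extensions of $f$ to $\orb_n$. Along a subsequence they converge weakly in $H^1(\mathcal R)$, and their traces $p^n$ at $t=\delta$ converge in $L^2$ to some $p$. The energy in the bands is at least $\sum_{i<j}c_{ij}(p^n_{ij}-p^n_{ji})^2$. Consider the map sending a function $p$ to the step function equal to $p_{ij}$ on $I_i\times I_j$. It has norm at most $\sqrt\pi$ from $L^2(0,\pi)$ to $L^2((0,\pi)^2)$, and for continuous $p$ its values converge to $(x,y)\mapsto p(x)$. So the step functions of $p^n$ converge to $p(x)$ in $L^2$. Fatou's lemma, along a further subsequence, and \eqref{model} give the lower bound.
\end{proof}

\subsection{Making the spectrum exact}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\Omega(n)=\prod_{j\ge1}(1+n/N_j)$, where the $N_j\ge2^j$ grow so quickly that
\begin{equation}\label{weight}
|\mu_k-k|\le Cw(2k)^6 .
\end{equation}
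This is possible: $\mu_k-k$ decays faster than any power, so the $j$th factor can be chosen to raise the best constant by at most $2^{-j}$. The function $\Omega$ is submultiplicative. It grows faster than any power and more slowly than any exponential.

Below, constants are independent of $M$, and $o(\cdot)$ refers to $M\to\infty$, uniformly in all other variables. Put $\eps=w(M)^4$ and $\eps_1=M^{1/2}w(M)^3$. Then $\eps\le\eps_1=O(M^{-\infty})$ and $\eps_1^2=o(\eps)$.

For $X\in\mathcal X$ and $\xi_k\in[-1,1]$ ($k>M$), give the boundary of $\orb_n$ the arclength parameter $x$ determined by
\[
P(z)=\eps\sum_{k>M}\xi_k\,w(2k)\,(z^{2k}-z^{-2k}).
\]
The function $\psi$ is smooth and odd, $\phi'>0$, and $\|P\|_\Omega\le\eps$. We have $\D e_0=0$. On $e_0^\perp$, in the basis $(e_k(x))_{k\ge1}$, Lemma~\ref{collar} and \eqref{grunsky} give
\[
\D=|D|+G+\widetilde U^{T}(X+\mathcal E)\widetilde U .
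\]
Here $G_{kl}=2kl(\gamma_{kl}-\gamma_{k,-l})$ and $\widetilde U_{mk}=U_{mk}+U_{m,-k}$, and $X+\mathcal E$ is the matrix of $K$ in the collar coordinate.

By \eqref{expand}, $G_{kl}=2kl\big(P_{k+l}+O(\eps^2w(k+l))\big)$. Since $\sum_ll^2w(k+l)^2\le Ck^{-3}\Omega(k)^{-2}\le Cw(2k)$, we obtain
\begin{equation}\label{G}
\|G\|\le C\eps,\quad\|Ge_k\|^2\le C\eps^2k^2w(2k),\quad G_{kk}=2\eps k^2w(2k)(\xi_k+O(\eps))\quad(k>M).
\end{equation}

Next, \eqref{U} and the identity $\Phi^{-m}-z^{-m}=z^{-m}(e^{-mP}-1)$ give
\begin{equation}\label{Ut}
|\widetilde U_{mk}-\delta_{mk}|\le C\eps\,kw(k)\,e^{C_0\eps m}/w(m).
\end{equation}
For fixed $M$, each entry $\mathcal E_{mm'}$ tends to zero as $n\to\infty$, by Lemma~\ref{bands}. By Lemma~\ref{collar}, it is bounded by a multiple of $e^{-\delta(m+m')/2}$ independent of $n$. For large $M$ we have $C_0\eps\le\delta/4$. By dominated convergence we can then fix $n=n(M)$ so that, for all parameters,
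\[
|(\widetilde U^T\mathcal E\widetilde U)_{kl}|\le\eps_1^2\,kw(k)\,lw(l).
\]
Let $\Pi$ be the orthogonal projection onto $\mathcal V$. By \eqref{Ut}, $\|\Pi(\widetilde U-I)e_k\|\le C\eps_1kw(k)$. Recall that $X=\Pi X\Pi$, and note that $w(k)^2\le w(2k)$. Hence $Y=\widetilde U^T(X+\mathcal E)\widetilde U-X$ satisfies
\begin{equation}\label{Y}
\|Y\|\le C\eps_1,\qquad\|Ye_k\|^2+|Y_{kk}|\le C\eps_1^2k^2w(2k)\quad(k>M).
\end{equation}

Thus $\D=|D|+X+G+Y$ is within $O(\eps_1)$ of $|D|+X$, and $\sigma_k=k+o(1)$ for $k\ge M$. The entries of $\D-|D|$ are continuous in $(X,\xi)$ and have a square-summable majorant. So $\D-|D|$ is continuous in operator norm.

For $k>M$, the eigenvalue $\sigma_k$ is at distance at least $\frac12$ from the others. The Kato--Temple inequality, \eqref{G} and \eqref{Y} give
\[
\sigma_k=\D_{kk}+O(\|(G+Y)e_k\|^2)=k+2\eps k^2w(2k)(\xi_k+o(1)).
\]
By \eqref{weight}, $\mu_k-k=o(\eps)w(2k)$ for $k>M$. So $\sigma_k-\mu_k$ has the sign of $\xi_k$ when $\xi_k=\pm1$.

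Let $\Pi'$ be the spectral projection of $\D$ for $\sigma_1,\dots,\sigma_M$. Then $\|\Pi'-\Pi\|=O(M^{-\infty})$. The map $W=\Pi'(\Pi\Pi'\Pi|_{\mathcal V})^{-1/2}$ is an isometry from $\mathcal V$ onto the range of $\Pi'$, and it is continuous in the parameters. We have
\[
W^*\D W-A|_{\mathcal V}=X-X^0+O(M^{-\infty}).
\]
So the $(m,m')$ entry of the left side has the sign of $X_{mm'}-X^0_{mm'}$ whenever the latter equals $\pm M^{-3}$.

For large $M$, Lemma~\ref{miranda} provides parameters for which $W^*\D W=A|_{\mathcal V}$ and $\sigma_k=\mu_k$ for all $k>M$. For these parameters the Steklov spectrum is $\mu$.
\end{proof}

\section{Connected Steklov isospectral orbisurfaces}\label{sec:iso}

In this section we prove Theorem~\ref{main2}. Let $\orb$ have boundary components $B_1,\dots,B_b$, where $b=r+s$, with assigned lengths $\ell_i$. Put $\omega_i=|B_i|/\ell_i$. The total length $\ell=\sum\ell_i$ depends only on $\mathcal C$, and the class $\mathcal C$ is finite. All constants below are independent of $\orb$.

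We attach long cylinders, so that the boundary components interact weakly. The lengths of the cylinders then control the $b-1$ small positive eigenvalues, and the boundary densities control the others. A type I component produces eigenvalues in pairs. We adjust the center of each pair by the modulus of one Fourier coefficient, and its width by the argument of another.

\subsection{A family of metrics}

\begin{lem}\label{core}
There is a metric on $\orb$, a product near the boundary, in which $B_i$ has length $|B_i|$ and the means $m_i$ of any $u\in H^1(\orb)$ over the $B_i$ satisfy $\sum_i|m_i-m_1|^2\le C_b\int|\nabla u|^2$. The constant depends only on $b$.
\end{lem}

\begin{proof}
The regular set is connected, so it contains a closed disk meeting each $B_i$ in one arc. In this disk choose disjoint bands joining $B_1$ to each other component. Take a metric, a product near the boundary and with boundary lengths $|B_i|$, in which the bands are flat squares of side $1/b$. Then attach the cylinders $B_i\times[0,1]$. The energy in a square controls the difference between the means over its two ends. The trace and Poincar\'e inequalities on the cylinders compare these means with the $m_i$.
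\end{proof}

Let $t$ and $q$ be small; $t$ will be fixed first. To the metric of Lemma~\ref{core}, attach cylinders $B_i\times[0,T_i]$ with
\[
T_i=\frac{\omega_i}{q(1+\tau_i)},\qquad 1\ge\tau_1>\dots>\tau_b=0 .
\]
Give the new $i$th boundary component the arclength $dx/\omega_i$, where $x$ is determined by
\[
P(z)=\sum_{n\ge1}q^n(a_nz^n-\bar a_nz^{-n}),\qquad|a_n|\le2tn^{-3}.
\]
Its length is $\ell_i$. The $a_n$ depend on $i$, and they are real if $B_i$ has type II.

Let $Z_{ij}=E(\mathbf 1_{B_i},\mathbf 1_{B_j})/\sqrt{\ell_i\ell_j}$ be the matrix of $E$ on locally constant functions.

\begin{lem}\label{low}
We have $Z_{ii}=q\,(1-\ell_i/\ell+O(\tau_1)+O(q))$. The eigenvalues of $Z$ are $0$ and $q(1+y_j+O(q))$ for $1\le j<b$, where $\kappa\tau_j\le y_j\le\tau_j$ and $y_j>\tau_{j+1}$. The constant $\kappa>0$ depends only on $\mathcal C$.
\end{lem}

\begin{proof}
Put $c_i=\ell_i(1+\tau_i)$, so that $|B_i|/T_i=qc_i$. Let $f=m_i$ on $B_i$, and let $E_0=\min_{m_0}\sum c_i(m_i-m_0)^2$. Extensions that are constant off the long cylinders give $E(f)\le qE_0$. If an extension has means $m_i'$ on the inner ends of these cylinders, then its energy is at least
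\[
\sum qc_i(m_i-m_i')^2+C_b^{-1}\sum(m_i'-m_1')^2\ge(1-Cq)\,qE_0 .
\]
So up to $O(q)$, $Z/q$ is the matrix of $E_0$ relative to $\sum\ell_im_i^2$. That matrix has diagonal entries $(c_i-c_i^2/\sum c_j)/\ell_i$. Its nonzero eigenvalues are $1+y_j$, where $y_j\in(\tau_{j+1},\tau_j)$ solves $\sum_ic_i/(\tau_i-y)=0$. This equation gives $c_b/y_j\le\sum_{i<b}c_i/(\tau_j-y_j)$, that is, $y_j\ge\tau_jc_b/\sum c_i$.
\end{proof}

\subsection{The higher eigenvalues}

On each component, let $a(z)=\sum a_nz^n$ and $\log\Lc(e^a)=\sum b_{kl}z^k\zeta^l$. By \eqref{expand} with $\Omega=1$, we have $|b_{kl}|\le C(k+l)^{-3}$ for $k,l\ge1$, and
\begin{equation}\label{bkk}
b_{kk}=a_{2k}-\frac12\sum_{m+n=2k}\min(m,n)\,a_ma_n+O(t^3k^{-3}),
\end{equation}
with absolute constants.

\begin{lem}\label{gam}
For $k,l\ge1$,
\[
\gamma_{kl}=q^{k+l}\big(b_{kl}+O(q^2(k+l)^{-3})\big),\qquad\gamma_{k,-l}=O(q^{k+l+2}k^{-3}l^{-3}).
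\]
\end{lem}

\begin{proof}
For $\Omega(n)=q^{-n}$ we have $\|P\|_\Omega=O(t)$. So the identity $\gamma=\log\Lc(e^P)$ holds, with absolutely convergent series, for $q\le|z|,|\zeta|\le1/q$. Replace $(z,\zeta)$ by $(z/q,\zeta/q)$. Since $P(z/q)=a(z)+O(q^2)$ in the norm with $\Omega=1$, the first estimate follows.

For the second, write
\[
\gamma=P(z)+\log\Big(1+\frac\zeta{z-\zeta}\big(1-e^{P(\zeta)-P(z)}\big)\Big)
\]
and replace $(z,\zeta)$ by $(z/q,q\zeta)$. Use the norm $\sup(1+|k|)^3(1+|l|)^3|u_{kl}|$, which is again submultiplicative up to a constant. In this norm the exponent is bounded and $q^2\zeta/(z-q^2\zeta)=O(q^2)$. Hence the logarithm is $O(q^2)$.
\end{proof}

Put $v_0=1$ and $v_k=k^{-2}q^k$. By \eqref{U}, $|U_{0,\pm k}|=kq^k|a_k|$ for $k\ge1$. Using $\Omega(n)=q^{-n}$ in \eqref{U} also gives $|U_{mk}|\le(C/q)^{|m|}v_{|k|}$ for $m\ne0$. Since $T_i\ge\omega_i/(2q)$, it follows that $\|e^{ikx}-U_{0k}\|_*\le Cq^2v_{|k|}$. By Lemma~\ref{collar}, the entry of $K$ between the normalized functions $e^{ikx}$ on $B_i$ and $e^{ilx}$ on $B_j$ is therefore
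\begin{equation}\label{Kentry}
Z_{ij}\,U^{(i)}_{0k}\,\overline{U^{(j)}_{0l}}+O(q^2v_{|k|}v_{|l|}).
\end{equation}

For $k\ge0$, call the span of $e^{\pm ikx}$ on $B_i$ (of $\cos kx$, in the type II case) the \emph{block} $(i,k)$, and call $k$ its \emph{level}. In a normalized basis, the matrix of $\D$ is the sum of \eqref{Kentry} and, on each $B_i$, of $\omega_i$ times \eqref{grunsky}. Lemma~\ref{gam} gives the following description.

For $k\ge1$, the compression of $\D$ to a type I block has eigenvalues $\lambda^\pm$ with
\begin{equation}\label{typeI}
\begin{aligned}
\tfrac12(\lambda^++\lambda^-)&=\omega_ik+Z_{ii}k^2q^{2k}|a_k|^2+O(q^2v_k^2),\\
\tfrac12(\lambda^+-\lambda^-)&=2\omega_ik^2q^{2k}\big(|b_{kk}|+O(qk^{-3})\big).
\end{aligned}
\end{equation}
For a type II block, the single eigenvalue is
\begin{equation}\label{typeII}
\lambda=\omega_ik+2\omega_ik^2q^{2k}\big(b_{kk}+O(qk^{-3})\big).
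\end{equation}
An entry between distinct blocks $(i,k)$ and $(j,l)$ is bounded by
\begin{equation}\label{off}
Cqv_kv_l+C\delta_{ij}\min(v_k\,lq^l,\ v_l\,kq^k).
\end{equation}
List the eigenvalues of all blocks of positive level as $\lambda_\alpha$, and write $v_\alpha=v_k$ if $\alpha$ has level $k$.

\begin{lem}\label{decouple}
Let $c>0$, and suppose that $|\lambda_\alpha-\lambda_\beta|\ge c\max(v_\alpha^2,v_\beta^2)$ whenever $\alpha\ne\beta$. If $q$ is small, the spectrum of $\D$ consists of $b$ eigenvalues within $O(q^2)$ of those of $Z$, and of one eigenvalue $\sigma_\alpha=\lambda_\alpha+O(q^2v_\alpha^2)$ for each $\alpha$. The constants depend on $c$.
\end{lem}

\begin{proof}
Choose an orthonormal basis $(e_\beta)$ of eigenvectors of the blocks, and set $\lambda_\beta=0$ and $v_\beta=1$ at level zero. Write $\D=\operatorname{diag}(\lambda_\beta)+N$. Fix $\alpha$ of positive level, and let $|\sigma-\lambda_\alpha|\le cv_\alpha^2/2$.

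For $\beta\ne\alpha$, the number $\Delta_\beta=|\lambda_\beta-\sigma|$ is at least a constant times $v_\beta^2$. On each $B_i$ we also have $\Delta_\beta\ge\omega_i/4$ at all levels but at most one. On the component of $\alpha$, the exceptional level is that of $\alpha$. Hence $\sum_{\beta\ne\alpha}v_\beta^2/\Delta_\beta\le C$. The second term of \eqref{off} connects two different levels of one component, and at least one of them is not exceptional. Therefore
\[
\sum_{\beta,\beta'\ne\alpha}\frac{|N_{\beta\beta'}|^2}{\Delta_\beta\Delta_{\beta'}}\le Cq^2,\qquad
\sum_{\beta\ne\alpha}\frac{|N_{\beta\alpha}|^2}{\Delta_\beta}\le Cq^2v_\alpha^2 .
\]
Let $\D^\perp$ be the compression of $\D$ to $e_\alpha^\perp$. By the first bound, $\D^\perp-\sigma$ is invertible. By both bounds, the Schur complement satisfies
\[
\lambda_\alpha-\sigma-\la(\D^\perp-\sigma)^{-1}Ne_\alpha,Ne_\alpha\ra=\lambda_\alpha-\sigma+O(q^2v_\alpha^2).
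\]
It thus vanishes at some $\sigma_\alpha=\lambda_\alpha+O(q^2v_\alpha^2)$, which is an eigenvalue of $\D$. These eigenvalues are distinct.

By \eqref{off}, $\D$ is within $O(q^2)$ of $Z\oplus\operatorname{diag}(\lambda_\alpha)$ in norm. This gives the $b$ small eigenvalues. It also shows that $\D$ is within $O(q)$ of $\bigoplus\omega_i|D|$. The spectrum of the latter has arbitrarily high gaps of length at least $\min\omega_i/b$. Counting eigenvalues below the midpoints of these gaps shows that $\D$ has no others.
\end{proof}

\subsection{The common spectrum}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $d=2r+s$ and $\eps=1/(5d)$. We choose small constants $t$, $\vartheta$ and $q$, in that order, depending only on $\mathcal C$. Error terms may depend on constants chosen earlier.

\smallskip\noindent\textbf{Step 1: the sequence $\mu$.}
Define reference amplitudes by
\[
A_n=tn^{-3}\quad(n\text{ odd}),\qquad A_{2k}=\frac12\sum_{\substack{m+n=2k\\ m,n\text{ odd}}}\min(m,n)A_mA_n .
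\]
Then $A_{2k}$ lies between two absolute positive multiples of $t^2k^{-3}$.

Arrange equal elements of $L\sqcup L\sqcup2\cb$ in pairs, leaving at most one single element of each value. Call each pair or single element a \emph{group}. If the group $p$ has value $\Lambda_p$, set
\[
\omega_p=\frac{2\pi}{\Lambda_p},\qquad g_{p,k}=2\omega_pk^2q^{2k}A_{2k},\qquad h_{p,k}=q\Big(1-\frac{\Lambda_p}\ell\Big)k^2q^{2k}A_k^2\qquad(k\ge1).
\]
Note that $v_k^2=O(g_{p,k})$ and $h_{p,k}=O(qg_{p,k})$. The sequence $\mu$ consists of $0$, the numbers $q(1+\vartheta^j)$ for $1\le j<b$, and the \emph{targets}
\[
\omega_pk+h_{p,k}\pm\eta_{p,k}\,g_{p,k}.
\]
The two signs correspond to the two elements of a pair; a single element takes the plus sign. We choose $\eta_{p,k}\in[\frac12,\frac32]$ so that any two targets satisfy
\begin{equation}\label{sep}
|\mu_\alpha-\mu_\beta|\ge\eps\max(g_\alpha,g_\beta).
\end{equation}

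To do this, join two indices $(p,k)$ when their values $\omega_pk$ differ by less than $\min\omega_p/d$. A connected cluster contains at most one index from each group, and so gives at most $d$ targets. For small $q$, \eqref{sep} is automatic between different clusters. Within a cluster, choose the $\eta_{p,k}$ in order of increasing $g_{p,k}$. At each stage the forbidden values have measure at most $4d\eps<1$. The resulting sequence $\mu$ depends only on $\mathcal C$.

\smallskip\noindent\textbf{Step 2: the parameters.}
Now take $\orb$ and its assigned lengths. Allot to each type I component a pair of value $\ell_i$, and to each type II component one remaining element of value $2\ell_i$. Each element is used once, so the targets correspond bijectively to the $\lambda_\alpha$.

For $j<b$, let $\tau_j$ range over $[\vartheta^j/2,\,2\vartheta^j/\kappa]$. For small $\vartheta$ these intervals are disjoint and lie in $(0,1)$.

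On a type I component with pair $p$, let $|\rho_n-1|\le t$ and $|\xi_k-\eta_{p,k}|\le\eps/8$, and set
\[
a_n=\rho_nA_n\quad(n\text{ odd}),\qquad a_{2k}=\rho_{2k}A_{2k}\,e^{2i\arcsin(\xi_k/2)} .
\]
By \eqref{bkk}, $b_{kk}=A_{2k}(e^{2i\arcsin(\xi_k/2)}-1+O(t))$. Hence $|b_{kk}|=A_{2k}(\xi_k+O(t))$.

On a type II component, let $\xi_k$ range within $\eps/8$ of $\pm\eta_{p,k}$, with the sign of the allotted element. Set $a_{2k}=\xi_kA_{2k}$, and $a_n=0$ for odd $n$. Then $b_{kk}=A_{2k}(\xi_k+O(t))$.

Fix $t$ so that these $O(t)$ terms are at most $\eps/16$. For small $q$, \eqref{typeI} and \eqref{typeII} give $|\lambda_\alpha-\mu_\alpha|\le\eps g_\alpha/4$ for all parameters. By \eqref{sep}, Lemma~\ref{decouple} applies with $c$ independent of $q$, and $|\sigma_\alpha-\mu_\alpha|\le\eps g_\alpha/3$. So the $\sigma_\alpha$ are ordered in the same way as the targets. Each therefore has a fixed index in the spectrum and is continuous in the parameters.

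\smallskip\noindent\textbf{Step 3: the equations.}
Consider a type I component. Since $(r,s)\ne(1,0)$, we have $\ell_i<\ell$. Hence $h_{p,k}>0$ and $q^2v_k^2=O(qh_{p,k})$. By \eqref{typeI} and Lemmas~\ref{low} and \ref{decouple}, its two eigenvalues $\sigma^\pm$ of level $k$ satisfy
\begin{align*}
\tfrac12(\sigma^++\sigma^-)-\omega_pk-h_{p,k}&=h_{p,k}\big(\rho_k^2-1+O(\vartheta)+O(q)\big),\\
\tfrac12(\sigma^+-\sigma^-)-\eta_{p,k}g_{p,k}&=g_{p,k}\big(\xi_k-\eta_{p,k}+O(t)+O(q)\big).
\end{align*}
On a type II component, the eigenvalue of level $k$ minus its target is $g_{p,k}(\xi_k\mp\eta_{p,k}+O(t)+O(q))$. Finally, for $1\le j<b$,
\[
\sigma_{b-j}-q(1+\vartheta^j)=q\,(y_j-\vartheta^j+O(q)).
\]
Here $y_j\le\vartheta^j/2$ at the lower end of the range of $\tau_j$, and $y_j\ge2\vartheta^j$ at the upper end.

Choose $\vartheta$ small compared with $t$, and then $q$ small. Each of these functions is then negative at the lower end, and positive at the upper end, of the range of its own parameter $\rho_k$, $\xi_k$ or $\tau_j$. By Lemma~\ref{miranda} they have a common zero. There the Steklov spectrum is $\mu$.
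\end{proof}

\section{Orbisurfaces bounded by a circle}\label{sec:circle}

In this section we prove Theorem~\ref{main3}. Suppose that $\partial\orb$ is a circle of length $2\pi$, with arclength parameter $x$. By uniformization of an annulus, it has a collar as in Lemma~\ref{collar}. For some positive integer $N$ we may take $T=1/N$ and assume $|\phi'|,|\phi''|\le N$.

\begin{lem}\label{moment}
For each integer $p\ge1$ there is a constant $C(p,N)$ such that
\[
\sum_j\big(\sigma_j^{2p+1}-(\sigma_j^0)^{2p+1}\big)\ge-C(p,N).
\]
\end{lem}

\begin{proof}
Constants in this proof depend only on $p$ and $N$. Write $\D=|D|+R$, where $R$ is smoothing. The first $2n+1$ eigenvalues of $\D$ agree, up to $O(n^{-\infty})$, with those of its compression to the span of $e^{ikx}$, $|k|\le n$. Apply Jensen's inequality to this nonnegative matrix and let $n\to\infty$. We find that the sum in the lemma is at least $2(2p+1)\sum_{k\ge1}k^{2p}R_{kk}$.

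For $f=e^{ikx}$ we have $\sum_mm|U_{mk}|^2=\frac1{2\pi i}\int\bar f\,df=k$. So Lemma~\ref{collar} gives
\[
R_{kk}\ge2S_k-N\sum_me^{-|m|/N}|U_{mk}|^2,\qquad S_k:=\sum_{m>0}m|U_{-m,k}|^2 .
\]
For fixed $m$, the $U_{mk}$ are the Fourier coefficients of $\phi'e^{-im\phi}$. The Gagliardo--Nirenberg inequalities therefore give
\[
\sum_kk^{2p}|U_{mk}|^2\le C(1+|m|)^{2p}\big(1+\|\phi'\|_{H^p}^2\big).
\]

Integration by parts shows that $\int_0^xe^{iky}\phi'(y)\,dy=O(1/k)$ on $[0,2\pi]$. Hence $|U_{0k}|\le C/k$ and $\sum_{m\ne0}|U_{mk}|^2/m^2\le C/k^2$. Since $\sum_m|U_{mk}|^2=1$, we get $\sum_{m\ne0}|U_{mk}|^2/|m|\le C/k$. Now apply the Cauchy--Schwarz inequality to the identity $U_{0,k+l}=\sum_mU_{mk}U_{-m,l}$, with $l=k$ or $l=k+1$. This yields
\[
k\,|U_{0,k+l}|^2\le C\big(S_k+S_l+|U_{0k}|^2\big).
\]
Multiplying by $k^{2p}$ and summing, we obtain $\|\phi'\|^2_{H^{p+1/2}}\le C\big(\sum k^{2p}S_k+\|\phi'\|^2_{H^p}\big)$. Altogether, for some $c>0$,
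\[
\sum_{k\ge1}k^{2p}R_{kk}\ge c\|\phi'\|_{H^{p+1/2}}^2-C\|\phi'\|_{H^p}^2-C .
\]
Since $|\phi'|\le N$, the right side is bounded below by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(a) Choose integers $2\le k_1<k_2<\cdots$ with $k_N>C(N,N)$. Obtain $\mu$ from $\sigma^0$ by lowering the first copy of each $k_N$ by $k_N^{-N}$. Then $\mu\sim\sigma^0$, and for every $N$,
\[
\sum_j\big(\mu_j^{2N+1}-(\sigma^0_j)^{2N+1}\big)\le-k_N^{N}<-C(N,N).
\]
By Theorem~\ref{known}, an orbisurface with spectrum $\mu$ would be bounded by one circle of length $2\pi$. This contradicts Lemma~\ref{moment}.

(b) Isospectral metrics have the same boundary length, which we may take to be $2\pi$. For every metric on the disk, the zeta-regularized determinant of $\D$ equals the boundary length \cite{EW,GG}. Since $\Stek\sim\sigma^0$, this says that $\prod_{j\ge1}\sigma_j/\sigma^0_j=1$.

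An annulus with a reflector edge is conformal to some $S^1\times[0,T]$, and its energy form has multiplier $|m|\tanh(|m|T)$. Its eigenvalues are thus at most those of a disk with the same boundary density, and the inequality is strict for $\sigma_1$. So its product is less than $1$.
\end{proof}

\end{document}
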